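\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1.1in]{geometry}

\renewcommand\b{\bm{b}}
\renewcommand\d{\bm{d}}
\newcommand\e{\bm{e}}
\newcommand\g{\bm{g}}
\newcommand\p{\bm{p}}
\renewcommand\r{\bm{r}}
\renewcommand\u{\bm{u}}
\renewcommand\v{\bm{v}}
\newcommand\x{\bm{x}}
\newcommand\y{\bm{y}}
\newcommand\z{\bm{z}}
\newcommand\bzeta{\bm{\zeta}}
\newcommand\bz{\bm{0}}
\newcommand\R{\mathbb{R}}
\newcommand\eps{\varepsilon}
\newcommand\Test{\mathtt{Test}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Nonlinear conjugate gradient within two evaluations of the
  minimax bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Karimi and Vavasis gave a nonlinear conjugate gradient method that
  reduces to linear conjugate gradient (LCG) on quadratic functions and is
  optimal up to a constant factor on smooth convex functions.  Counted in
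  function-gradient evaluations, it loses a factor of two on quadratics,
  and its worst-case guarantee loses a factor of about ten.  They
  conjectured that a variant is $n$-step quadratically convergent.

  We propose a method called C+OG (``conjugate plus optimized gradient'')
  that removes both factors.  It stores a fixed number of vectors, makes one
  evaluation per iteration, and has the following properties.
  (i) On a quadratic it produces the LCG iterates, one per evaluation.
  (ii) On a smooth convex function, after $N+1$ evaluations it attains the
  exact minimax bound on the objective residual for $N$ evaluations.
  (iii) On a smooth, strongly convex function, after $N+2$ evaluations it
  attains the exact minimax bound on the distance to the minimizer for $N$
  evaluations.
  (iv) It is $n$-step quadratically convergent if the Hessian is Lipschitz
  near the minimizer and its eigenvalues there exceed the strong convexity
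  modulus supplied to the method, which may be zero.

  We also prove that (ii) is the best possible: no deterministic method that
  keeps pace with LCG on quadratics can do without the extra evaluation.
\end{abstract}

\section{Exact bounds for smooth convex functions}
\label{sec:intro}

We consider the minimization of a differentiable function
$f:\R^n\rightarrow\R$ such that, for all $\x,\y\in\R^n$,
\begin{equation}
  \ell\Vert\x-\y\Vert^2/2\le f(\y)-f(\x)-\nabla f(\x)^T(\y-\x)
  \le L\Vert\x-\y\Vert^2/2,
  \label{eq:class}
\end{equation}
where the moduli $0\le\ell<L$ are given.  We assume that $f$ has a minimizer
$\x^*$, and we write $f^*=f(\x^*)$ and $R=\Vert\x_0-\x^*\Vert$, where $\x_0$
is the starting point.  The unit of work is an {\em evaluation}, meaning the
computation of $f$ and $\nabla f$ at one point.  Arithmetic is assumed exact.

The worst-case complexity of this problem is known exactly.  Let $q=\ell/L$
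and $M=1/(1-q)$, and define $A_0=0$ and
\begin{equation}
  A_{j+1}=M^2\left(\sqrt{1+A_j}+\sqrt{1+qA_j}\right)^2,\quad
  \tau_j=\frac{A_j}{2M},\quad
  \hat\tau_j=\tau_j+\frac{1+\sqrt{1+4\tau_j}}{2}.
  \label{eq:Adef}
\end{equation}
When $\ell=0$, the optimized gradient method (OGM) of Drori and Teboulle
\cite{DroriTeboulle} and Kim and Fessler \cite{KimFessler} uses $N$
evaluations to find a point $\hat\x$ with
\begin{equation}
  f(\hat\x)-f^*\le \frac{LR^2}{2\hat\tau_N}.
  \label{eq:ogm}
\end{equation}
The right-hand side is at most $LR^2/(N+1)^2$.  When $\ell>0$, the
information-theoretic exact method (ITEM) of Taylor and Drori
\cite{TaylorDrori} uses $N$ evaluations to find a point $\z$ with
\begin{equation}
  \Vert\z-\x^*\Vert^2\le \frac{R^2}{1+qA_N}.
  \label{eq:item}
\end{equation}
This bound decreases like $(1-\sqrt q)^{2N}$.  Drori \cite{Drori17} and Drori
and Taylor \cite{DroriTaylor22} proved that for $n\ge 2N+1$ no deterministic
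method making $N$ evaluations can improve on either bound.  Drori
\cite{Drori26} has recently found the exact bound on $f-f^*$ for $\ell>0$ as
well; the method attaining it depends on $N$.

On a quadratic function, these methods can be far slower than the linear
conjugate gradient method (LCG) of Hestenes and Stiefel
\cite{HestenesStiefel}, which minimizes $f$ over the whole Krylov space and
terminates within $n$ iterations.  Karimi and Vavasis \cite{KV} therefore
proposed C+AG, which takes nonlinear conjugate gradient (CG) steps while a
progress measure based on Nesterov's estimate sequence \cite{Nesterov} is
satisfied and takes accelerated gradient steps otherwise.  They proved that
the measure is always satisfied on a quadratic, so that C+AG reproduces LCG,
at two evaluations per iteration.  In general an iteration may take five
evaluations, and their guarantee after $N$ evaluations is about
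\begin{equation}
  f(\x)-f^*\le LR^2\min\left((1-\sqrt q)^{N/5},\frac{100}{N^2}\right).
  \label{eq:kv}
\end{equation}
They conjectured that a variant of C+AG has the $n$-step quadratic convergence
established for restarted CG by Cohen \cite{Cohen} and by McCormick and
Ritter \cite{McCormickRitter}.

Two other lines of work are related.  Methods that minimize exactly over a
small subspace can coincide with LCG on quadratics and be accelerated in
general; see Drori and Taylor \cite{DroriTaylor20} and Kuruzov et al.\
\cite{Kuruzov}.  Their bounds count subspace minimizations rather than
evaluations.  Methods with memory, such as those of Florea and Nesterov
\cite{FloreaNesterov} and Grimmer, Shu and Wang \cite{SPGM}, strengthen the
OGM guarantee at run time when the data are favorable.  The method of
\cite{SPGM} retains \eqref{eq:ogm} exactly, and we will see that for this very
reason it cannot keep pace with LCG.

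The question thus remains how many evaluations it costs to have both LCG and
the bounds \eqref{eq:ogm}--\eqref{eq:item}.  Running two methods side by side
doubles both counts.  We propose a method, C+OG, for which the cost is an
additive constant.  It reproduces LCG at one evaluation per iteration, and for
every $N$ it attains \eqref{eq:ogm} after $N+1$ evaluations if $\ell=0$ and
\eqref{eq:item} after $N+2$ evaluations if $\ell>0$
(Theorem~\ref{thm:main}).  It is also $n$-step quadratically convergent
(Theorem~\ref{thm:nstep}).  For $\ell=0$, the extra evaluation is unavoidable
(Theorem~\ref{thm:lower}).  The ingredients are as follows.
\begin{enumerate}
\item
  The function is evaluated only at a trial point on each CG search line, and
  the gradient at the CG iterate is updated recursively
  (Section~\ref{sec:cg}).
\item
  The progress measure is that of OGM and ITEM.  It uses only points at which
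  $f$ was evaluated, so it is valid whether or not $f$ is quadratic
  (Section~\ref{sec:progress}).
\item
  The trial points can be placed so that, on every quadratic, they advance
  this measure at the minimax rate.  This is the main step, and it is carried
  out in Sections~\ref{sec:convex} and \ref{sec:strong}.
\item
  At the first failure, the method switches to OGM or ITEM, having lost one
  evaluation.  It restarts CG only when it can certify that it is far enough
  ahead of schedule to pay for the attempt (Sections~\ref{sec:pseudocode} and
  \ref{sec:nstep}).
\end{enumerate}
The plan of guarding CG with a test that quadratics always pass is due to
\cite{KV}.  Our proof of $n$-step quadratic convergence is for C+OG; we do not
analyze the particular variant sketched in the appendices of \cite{KV}.

From now on we replace $f$ by $f/L$, so that $L=1$ and $\ell=q$.

\section{CG with one evaluation per iteration}
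\label{sec:cg}

Start with $\y_0=\x_0$ and $\r_0=-\p_0=\nabla f(\x_0)$.  Write
$\g_k=\nabla f(\y_k)$ and $\rho_k=\Vert\r_k\Vert^2$.  Given a trial step
$t_k>0$, a {\em CG step} is
\begin{equation}
\begin{aligned}
  \y_{k+1}&:=\x_k+t_k\p_k, &
  \v_k&:=(\g_{k+1}-\r_k)/t_k, &
  \alpha_k&:=\rho_k/(\p_k^T\v_k),\\
  \x_{k+1}&:=\x_k+\alpha_k\p_k, &
  \r_{k+1}&:=\r_k+\alpha_k\v_k, &
  \p_{k+1}&:=-\r_{k+1}+(\rho_{k+1}/\rho_k)\p_k.
\end{aligned}
\label{eq:cg}
\end{equation}
The only evaluation is at $\y_{k+1}$.  The difference quotient $\v_k$ is the
one used in \cite{KV}, but the second evaluation made there, at $\x_{k+1}$, is
omitted.  We also keep the scalars $s_0=\gamma_0=1$, $w_0=0$, and
\begin{equation}
  s_{k+1}=\frac{t_k}{\alpha_k},\quad
  \eps_k=(\alpha_k-\gamma_k)\rho_k-\rho_{k+1},\quad
  w_{k+1}=\frac{\rho_{k+1}}{\eps_k},\quad
  \gamma_{k+1}=1+w_{k+1},
  \label{eq:radau}
\end{equation}
with $w_{k+1}=0$ if $\rho_{k+1}=0$.  The recurrence for $\gamma_k$ is the
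Gauss--Radau recurrence of Meurant and Tich\'y \cite{MeurantTichy}, with the
prescribed node at the upper end of the spectrum.

For the rest of this section, suppose that $f$ is quadratic with Hessian $H$,
so $0\preceq H\preceq I$.  Then $\v_k=H\p_k$, and \eqref{eq:cg} is LCG for any
choice of $t_k$.  We use the usual properties of LCG \cite{NocedalWright}: the
vectors $\r_k=\nabla f(\x_k)$ are orthogonal, the $\p_k$ are conjugate,
$\p_k^T\r_k=-\rho_k$, and $\p_0,\ldots,\p_k$ span the same subspace of the
range of $H$ as $\r_0,\ldots,\r_k$.  They imply
\begin{gather}
  \g_{k+1}=(1-s_{k+1})\r_k+s_{k+1}\r_{k+1}, \label{eq:g}\\
  f(\y_{k+1})=f(\x_k)-t_k(2-s_{k+1})\rho_k/2,\qquad
  f(\x_{k+1})=f(\x_k)-\alpha_k\rho_k/2, \label{eq:f}\\
  \r_k^T\g_k=s_k\rho_k,\qquad \r_k^T(\y_{k+1}-\x_0)=-t_k\rho_k.
  \label{eq:orth}
\end{gather}
Moreover, $\r_k$ is orthogonal to $\g_i$ for $i<k$ and to $\y_i-\x_0$ for
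$i\le k$.

\begin{lemma}
  Let $f$ be quadratic and $\rho_k>0$.  Then $w_1,\ldots,w_k$ are positive,
  and $\eps_k\ge0$, with strict inequality if $\rho_{k+1}>0$.  For any vector
  $\e=\sum_{i=0}^k\theta_i\alpha_i\p_i$,
  \begin{equation}
    \e^TH(I-H)\e=\sum_{i=1}^k\frac{\rho_i}{w_i}(\theta_{i-1}+w_i\theta_i)^2
    +\eps_k\theta_k^2.
    \label{eq:sos}
  \end{equation}
  \label{lem:radau}
\end{lemma}

\begin{proof}
  Assume inductively that $w_1,\ldots,w_k>0$.  By conjugacy and the equation
  $\alpha_iH\p_i=\r_{i+1}-\r_i$, the left-hand side of \eqref{eq:sos} is
  $$\sum_{i=0}^k\theta_i^2\alpha_i\rho_i-\theta_0^2\rho_0
  -\sum_{i=1}^k(\theta_{i-1}-\theta_i)^2\rho_i-\theta_k^2\rho_{k+1}.$$
  Substituting $\alpha_i\rho_i=(1+w_i)\rho_i+\rho_{i+1}+\eps_i$, and
  $\eps_i=\rho_{i+1}/w_{i+1}$ for $i<k$, gives \eqref{eq:sos}.  Now take
  $\theta_k=1$ and $\theta_{i-1}=-w_i\theta_i$.  Then
  $\eps_k=\e^TH(I-H)\e\ge0$.  If $\eps_k=0$, then $H(I-H)\e=\bz$, and hence
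  $H\e=\e$ because $\e$ is in the range of $H$.  The inner product of this
  equation with $\r_{k+1}$ gives $\rho_{k+1}=0$.
\end{proof}

Thus $\gamma_k$ is a lower bound on $\alpha_k$ that is known before
$\y_{k+1}$ is chosen.  Our trial steps will lie in $[\gamma_k,2\gamma_k]$, so
by \eqref{eq:f},
\begin{equation}
  0<s_{k+1}\le2\quad\mbox{and}\quad f(\y_{k+1})\le f(\x_k).
  \label{eq:dominate}
\end{equation}

\section{Progress measure}
\label{sec:progress}

In this section $f$ is any function satisfying \eqref{eq:class}.  We recast
the potential function of \cite{TaylorDrori} as a condition that can be
checked without knowing $\x^*$.  Let $m=qM$.  For a point $\y$ with
$\g=\nabla f(\y)$, define $\y^+=\y-\g$ and $f^+(\y)=f(\y)-\Vert\g\Vert^2/2$, so
that $f(\y^+)\le f^+(\y)$.  The {\em model} at $\y$ is
$$\lambda_{\y}(\x)=f^+(\y)+\g^T(\x-\y^+)+\frac m2\Vert\x-\y^+\Vert^2.$$

Let $Q(\u,\y)=f^+(\u)-\lambda_{\y}(\u^+)$.  The interpolation inequality of
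Taylor, Hendrickx and Glineur \cite{THG} states that $Q\ge0$, and we will need
a slightly stronger form.  The function
$E_{\y}(\x)=f(\x)-f(\y)-\g^T(\x-\y)-q\Vert\x-\y\Vert^2/2$ is convex,
nonnegative and $(1-q)$-smooth.  Expanding both sides shows that
$Q(\u,\y)=E_{\y}(\u)-M\Vert\nabla E_{\y}(\u)\Vert^2/2$.  A gradient step of
length $M$ on $E_{\y}$ from $\u$ therefore yields
\begin{equation}
  Q(\u,\y)\ge E_{\y}\bigl(\y+M(\u^+-\y^+)\bigr)\ge0.
  \label{eq:interp}
\end{equation}
In particular, $f^*-\lambda_{\y}(\x^*)=Q(\x^*,\y)\ge0$.

Consider a triple $(\tau,\lambda,\u)$ in which $\tau\ge0$, $\lambda$ is a
convex combination of models, and $\u$ is a point.  Associate with it the
function
$$\phi(\x)=\tau\left[\lambda(\x)-f^+(\u)+\frac m2\Vert\x-\u^+\Vert^2\right]
+\frac12\Vert\x-\x_0\Vert^2= S+\frac G2\Vert\x-\z\Vert^2.$$
Here $G=1+2m\tau$, and the second equation defines $S$ and $\z$.  We call the
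triple a {\em certificate of level $\tau$} if $S\ge0$.  Setting $\x=\x^*$
gives
\begin{equation}
  S+\frac G2\Vert\z-\x^*\Vert^2+\tau Q(\u,\x^*)
  +\tau\bigl(f^*-\lambda(\x^*)\bigr)=\frac{R^2}2,
  \label{eq:potential}
\end{equation}
and for a certificate all four terms on the left are nonnegative.  At level
$0$ we have $S=0$ and $\z=\x_0$, and $\lambda,\u$ play no role.

To {\em add} a point $\y$ with weight $a>0$ means to pass to the triple
$(\tau',(\tau\lambda+a\lambda_{\y})/\tau',\y)$, where $\tau'=\tau+a$.  Mark its
quantities with primes, and let $\d=\u^+-\y^+$ and $\bzeta=\z-\y^+$.  Since
$f^+(\u)-f^+(\y)=Q(\u,\y)+\g^T\d+m\Vert\d\Vert^2/2$, we have
$$\phi'(\x)=\phi(\x)+\tau Q(\u,\y)+\tau\g^T\d+(a\g+m\tau\d)^T(\x-\y^+)
+am\Vert\x-\y^+\Vert^2.$$
Minimizing over $\x$,
\begin{align}
  \z'-\y^+&=(G\bzeta-a\g-m\tau\d)/G', \label{eq:zupd}\\
  S'&=S+\tau Q(\u,\y)+\tau\g^T\d+\frac G2\Vert\bzeta\Vert^2
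  -\frac{G'}2\Vert\z'-\y^+\Vert^2. \label{eq:Supd}
\end{align}
When $q=0$ these formulas simplify to $\z'=\z-a\g$ and
\begin{equation}
  S'=S+\tau Q(\u,\y)+\g^T(\tau\u^++a\z-\tau'\y)
  +(\tau'-a^2/2)\Vert\g\Vert^2.
  \label{eq:Supd0}
\end{equation}

Let $B_j=\sqrt{A_j}$ and $D_j=\sqrt{1+qA_j}$, so that $G=D_j^2$ at level
$\tau_j$.  An {\em OG step} from level $\tau_j$ evaluates $f$ at
\begin{equation}
  \y=\beta\u^++(1-\beta)\z,\qquad \beta=MA_j/A_{j+1},
  \label{eq:ogstep}
\end{equation}
and adds this point with weight $\tau_{j+1}-\tau_j$.  It is one iteration of
ITEM, or of OGM if $q=0$.  The next lemma is a form of
\cite[Lemma 1]{TaylorDrori}; we include a proof because we need the
equalities.

\begin{lemma}[Taylor and Drori]
  In an OG step from level $\tau_j$, we have $1-\beta=2MD_j/B_{j+1}$,
  $$S'=S+\tau_jQ(\u,\y),\qquad
  \z'-\y^+=-\frac{B_{j+1}}{2MD_{j+1}}(\g+\beta\d).$$
  In particular, a certificate of level $\tau_j$ becomes one of level
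  $\tau_{j+1}$.
  \label{lem:og}
\end{lemma}

\begin{proof}
  Omit the subscript $j$ and use primes for $j+1$.  From \eqref{eq:Adef},
  $B'=M(\sqrt{1+A}+D)$ and $D'=M(q\sqrt{1+A}+D)$.  Hence $D'-D=qB'$ and
  $B'-D'=\sqrt{1+A}$, and squaring the latter gives $A=(1+q)A'-2B'D'$.  It
  follows that
  $$1-\beta=\frac{2MD}{B'},\qquad a=\frac{B'(D+D')}{2M},\qquad
  a\beta+m\tau=\frac{AD'}{B'}.$$
  By \eqref{eq:ogstep}, $\g=\beta\d+(1-\beta)\bzeta$.  Thus \eqref{eq:zupd}
  becomes $\z'-\y^+=-(D\bzeta+A\d/B')/D'$, which equals the stated expression.
  Also $2\tau\g^T\d=(A/B')^2\Vert\d\Vert^2+2(AD/B')\bzeta^T\d$, so the last
  three terms of \eqref{eq:Supd} cancel.
\end{proof}

The {\em sufficient-progress test} at level $\tau$ for a pair $(\lambda,\u)$
is
\begin{equation}
  \min_{\x}\left\{\tau\bigl(\lambda(\x)-f^+(\u)\bigr)
  +\frac12\Vert\x-\x_0\Vert^2\right\}\ge0.
  \label{eq:test}
\end{equation}
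It omits a nonnegative term of $\phi$, so it implies that $(\tau,\lambda,\u)$
is a certificate.  If it holds at some level, then it holds at every lower
level.  For the CG steps we will use weights $a_0,a_1,\ldots$ and the running
average
$$\bar\lambda_k=\frac{a_0\lambda_{\y_0}+\cdots+a_k\lambda_{\y_k}}
{a_0+\cdots+a_k}.$$
The next two sections specify $a_k$ and $t_k$.

\section{Sufficient progress on quadratics when $\ell=0$}
\label{sec:convex}

For $\ell=0$ we take the OGM weights $a_k=\tau_{k+1}-\tau_k$, which satisfy
$a_k^2=2\tau_{k+1}$.  By \eqref{eq:Supd0}, a point is as good as the OG point
if its gradient is orthogonal to the difference between the two.  Drori and
Taylor \cite{DroriTaylor20} enforce such orthogonality by a subspace search.
On a quadratic it can be had without a search: by \eqref{eq:g}, it is enough
that the two points have the same component along $\r_k$.  This leads to the
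rule
\begin{equation}
  t_k=\mbox{the point of $[\gamma_k,2\gamma_k]$ nearest to $c_ks_k$},\qquad
  c_k=\frac{\tau_{k+1}+a_ka_{k+1}}{\tau_{k+2}}.
  \label{eq:t0}
\end{equation}

\begin{theorem}
  Let $\ell=0$, let $f$ be quadratic, and use \eqref{eq:t0}.  If $\rho_k>0$,
  then $(\bar\lambda_{k+1},\y_{k+1})$ satisfies \eqref{eq:test} at level
  $\tau_{k+2}$.
  \label{thm:convex}
\end{theorem}

\begin{proof}
  Let $S_k$ and $\z_k=\x_0-\sum_{i\le k}a_i\g_i$ belong to the triple
  $(\tau_{k+1},\bar\lambda_k,\y_k)$.  Then $S_0=0$ by Lemma~\ref{lem:og}.
  Since $m=0$, it suffices to prove by induction that
  \begin{equation}
    S_{k+1}\ge\tau_{k+1}s_{k+1}^2\eps_k/2.
    \label{eq:ind0}
  \end{equation}
  Omit the subscript $k$ from $c,s,t,w,\gamma$, and let $\delta=1-s_{k+1}$.
  By \eqref{eq:Supd0}, \eqref{eq:g} and \eqref{eq:orth},
  \begin{equation}
    S_{k+1}=S_k+\tau_{k+1}Q(\y_k,\y_{k+1})+\tau_{k+2}\delta(t-cs)\rho_k.
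    \label{eq:Sk}
  \end{equation}
  Here $2Q(\y_k,\y_{k+1})=\e^TH(I-H)\e$ with $\e=\y_{k+1}-\y_k$.  For $k=0$
  we have $c=(1+\sqrt5)/2\in[1,2]$, so $t=cs$, and \eqref{eq:ind0} follows
  from \eqref{eq:sos}.

  For $k\ge1$, we have
  $\e=(1-s)\alpha_{k-1}\p_{k-1}+s_{k+1}\alpha_k\p_k$, and \eqref{eq:sos} gives
  $$2Q(\y_k,\y_{k+1})\ge(1-s+ws_{k+1})^2\rho_k/w+s_{k+1}^2\eps_k.$$
  The induction hypothesis says that $S_k\ge\tau_ks^2\rho_k/(2w)$.  Put
  $\theta=a_k/a_{k+1}$ and $\vartheta=a_{k-1}/a_k$, so that
  $\theta^2=\tau_{k+1}/\tau_{k+2}$ and $\vartheta^2=\tau_k/\tau_{k+1}$.  Define
  $\xi$ by $s\xi=s-1-ws_{k+1}$.  By \eqref{eq:Sk}, it remains to show that
  \begin{equation}
    \theta^2s^2(\vartheta^2+\xi^2)\ge2w\delta(cs-t).
    \label{eq:need0}
  \end{equation}
  If $cs<\gamma$, then $t=\gamma\le\alpha_k$, so $\delta\ge0$ and the
  right-hand side is nonpositive.  The right-hand side can therefore be
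  positive only when $t=2\gamma<cs$ and $\delta>0$.  In that case, the two
  positive numbers $2w\delta$ and $cs-t$ have the sum $s(c-2+2\xi)$.  By the
  arithmetic-geometric mean inequality, \eqref{eq:need0} follows from
  \begin{equation}
    c-2+2\xi\le2\theta\sqrt{\vartheta^2+\xi^2}.
    \label{eq:need1}
  \end{equation}
  We have $\xi\le1/2$ because $s\le2$.  Since $\theta<1$, the left-hand side
  of \eqref{eq:need1} minus the right-hand side increases with $\xi$, so we
  need only check that $c-1\le\theta\sqrt{1+4\vartheta^2}$.  From
  $\vartheta^2=1-2/a_k$ and $\theta^2=1-2\theta/a_k$ we obtain
  $c=\theta^2+2\theta=1+\theta(1+\vartheta^2)$.  Finally,
  $(1+\vartheta^2)^2\le1+4\vartheta^2$ because $\vartheta\le1$.
\end{proof}

\section{Sufficient progress on quadratics when $\ell>0$}
\label{sec:strong}

The preceding argument does not extend to $\ell>0$, because \eqref{eq:Supd}
then involves the components of the step along all of $\r_0,\ldots,\r_k$.  We
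show instead that, on a quadratic, the trial points support Nesterov's
original estimate sequence at twice its usual rate.  Let
$$F(x)=M\left(x+\sqrt{1-q+qx^2}\right),\qquad \nu_{-1}=0,\qquad
\nu_k=F(\nu_{k-1}).$$
The function $F$ is chosen so that $\eta_k=\nu_k-\nu_{k-1}$ satisfies
$\eta_k^2=1+q\nu_k^2$.  Let $\omega_k=\nu_k+\nu_{k-1}$ and
$\kappa_k=\eta_k/\eta_{k+1}$, and take
\begin{equation}
  a_k=\eta_k\omega_k=\nu_k^2-\nu_{k-1}^2,\qquad
  t_k=\gamma_k\,\frac{\nu_k(1+\kappa_k)}{\nu_k+\kappa_k\eta_k}.
  \label{eq:t1}
\end{equation}
Since $\eta_k\le\nu_k$ and $\kappa_k\le1$, we have
$t_k\in[\gamma_k,2\gamma_k]$.  We first compare $\nu_k$ with the levels of
ITEM.

\begin{lemma}
  For all $k\ge0$, $\nu_k\nu_{k+1}\ge\tau_{k+1}$.
  \label{lem:compare}
\end{lemma}

\begin{proof}
  For $k=0$ we have $\nu_0=\sqrt M$, $\nu_1\ge M(\sqrt M+1)\ge2\sqrt M$ and
  $\tau_1=2M$.  Next, for $j\ge1$, the inequality
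  $\sqrt{\tau_{j+1}}\le F(\sqrt{\tau_j})$ is equivalent to
  $$\sqrt{1+A_j}+\sqrt{1+qA_j}\le\sqrt{A_j}+\sqrt{2+qA_j}.$$
  Squaring twice reduces it to $(1-q)A_j\ge1$, which holds since
  $A_j\ge4M^2$.  Two applications of the Cauchy--Schwarz inequality show that
  $F(\sqrt{xy})^2\le F(x)F(y)$.  Hence, by induction,
  $$\tau_{k+2}\le F(\sqrt{\tau_{k+1}})^2\le F(\sqrt{\nu_k\nu_{k+1}})^2
  \le\nu_{k+1}\nu_{k+2},$$
  as claimed.
\end{proof}

\begin{theorem}
  Let $\ell>0$, let $f$ be quadratic, and use \eqref{eq:t1}.  If $\rho_k>0$,
  then there is a convex combination $\lambda$ of $\bar\lambda_k$ and
  $\lambda_{\y_{k+1}}$ such that $(\lambda,\y_{k+1})$ satisfies
  \eqref{eq:test} at level $\nu_k\nu_{k+1}$, and hence at level $\tau_{k+1}$.
  \label{thm:strong}
\end{theorem}

\begin{proof}
  Let $\mu_i(\x)=f(\y_i)+\g_i^T(\x-\y_i)+q\Vert\x-\y_i\Vert^2/2$.  Then
  $$\lambda_{\y_i}(\x)=\mu_i(\x)+M\Vert\g_i+q(\x-\y_i)\Vert^2/2\ge\mu_i(\x),$$
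  so it suffices to work with the $\mu_i$.  Let
  $\psi_k(\x)=\sum_{i\le k}a_i\mu_i(\x)+\Vert\x-\x_0\Vert^2/2$, whose Hessian
  is $\eta_k^2I$.  Define $\Sigma_k$ and $U_k$ by
  $$2\min\psi_k=2\nu_k^2f(\x_k)+(\Sigma_k-\nu_k^2\gamma_k)\rho_k,\qquad
  U_k=\omega_ks_k-\gamma_k\nu_k.$$
  We first prove by induction that, as long as $\rho_k>0$,
  \begin{equation}
    \Sigma_k\ge2U_kV-w_kV^2\quad\mbox{for all $V\in\R$}.
    \label{eq:ind1}
  \end{equation}
  For $k=0$ we have $\eta_0=\omega_0=\nu_0$, and $\Sigma_0=U_0=w_0=0$.

  Assume \eqref{eq:ind1}.  Omit the subscript $k$, use primes for $k+1$, and
  let $\delta=1-s'$ and $Z=\omega s/\eta-t$.  The choice of $t$ in
  \eqref{eq:t1} is equivalent to $\nu(t-\gamma)-\kappa\eta Z=-\kappa U$.
  Applying \eqref{eq:ind1} to $\kappa V$ and using $\kappa\le1$, we obtain
  \begin{equation}
    \Sigma+wV^2+2V\bigl(\nu(t-\gamma)-\kappa\eta Z\bigr)\ge0
    \quad\mbox{for all $V\in\R$}.
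    \label{eq:key}
  \end{equation}
  The minimizer of $\psi$ is
  $\z=\x_0+\eta^{-2}\sum_{i\le k}a_i(q(\y_i-\x_0)-\g_i)$.  By \eqref{eq:orth},
  $\r^T(\z-\y')=-Z\rho$, and $\z-\y'$ is orthogonal to $\r'$.  Therefore, for
  any $b>0$ and $\Gamma=\eta^2+qb$,
  \begin{align}
    2\min(\psi+b\mu')
    &=2\min\psi+2bf(\y')-\frac{b^2}\Gamma\Vert\g'\Vert^2 \notag\\
    &\qquad\mbox{}+\frac{b\eta^2}\Gamma
    \left(q\Vert\z-\y'\Vert^2+2\g'^T(\z-\y')\right) \notag\\
    &\ge2\min\psi+2bf(\y')-\frac{b^2}\Gamma\Vert\g'\Vert^2
    +\frac{b\eta^2}\Gamma(qZ^2-2\delta Z)\rho,
    \label{eq:add}
  \end{align}
  where $\Vert\g'\Vert^2=\delta^2\rho+s'^2\rho'$ by \eqref{eq:g}.

  For the induction step, suppose $\rho'>0$ and take $b=a'=\eta'\omega'$, so
  that $\Gamma=\eta'^2$.  Let $Y=\omega's'-\nu'=\nu-\omega'\delta$ and
  $V=\omega'\delta$.  Then
  \begin{align}
    &(\Sigma'-\nu'^2\gamma'+\omega'^2s'^2)\rho'/\rho \notag\\
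    &\qquad\ge\Sigma-\nu^2\gamma+\nu'^2\alpha-a't(1+\delta)-V^2-2V\kappa\eta Z
    \label{eq:b1}\\
    &\qquad=(\alpha-\gamma)Y^2+\Sigma+wV^2
    +2V\bigl(\nu(t-\gamma)-\kappa\eta Z\bigr) \label{eq:b2}\\
    &\qquad\ge(1+1/w')Y^2\rho'/\rho. \label{eq:b3}
  \end{align}
  Line \eqref{eq:b1} follows from \eqref{eq:add} and \eqref{eq:f} after the
  term in $Z^2$ is dropped.  Line \eqref{eq:b2} follows from the identities
  $$\nu'^2\alpha-a't(1+\delta)=\alpha Y^2+2V\nu t,\qquad
  \nu^2\gamma+V^2=\gamma Y^2+2V\nu\gamma-wV^2,$$
  the first of which uses $\alpha s'=t$, $\omega'^2+a'=2\omega'\nu'$ and
  $\omega'^2-a'=2\omega'\nu$.  Line \eqref{eq:b3} follows from \eqref{eq:key}
  and \eqref{eq:radau}.  Substituting $\omega's'=Y+\nu'$, we find
  $\Sigma'\ge(Y-w'\nu')^2/w'=U'^2/w'$, which is \eqref{eq:ind1} for $k+1$.

  To prove the theorem, apply \eqref{eq:add} with the smaller weight
  $b=\nu\eta'$.  The total weight is then $\nu^2+b=\nu\nu'$, and
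  $\Gamma=1+q\nu\nu'$.  Direct substitution gives
  $$\nu\nu'-\frac{b^2}\Gamma=\frac b\Gamma,\qquad
  \nu^2+\frac b\Gamma=\frac{\nu\nu'\eta^2}\Gamma,\qquad
  \frac{b\eta^2}\Gamma-\nu\kappa\eta=\frac{q\nu\nu'\eta^2}\Gamma.$$
  Hence
  \begin{align}
    &\frac2\rho\left[\min(\psi+b\mu')-\nu\nu'f^+(\y')\right] \notag\\
    &\qquad\ge\Sigma+\nu^2\bigl(t(1+\delta)-\gamma\bigr)+\frac b\Gamma\delta^2
    +\frac{b\eta^2}\Gamma(qZ^2-2\delta Z) \label{eq:e1}\\
    &\qquad\ge\nu^2\delta^2+2\nu\kappa\eta\delta Z+\frac b\Gamma\delta^2
    +\frac{b\eta^2}\Gamma(qZ^2-2\delta Z) \label{eq:e2}\\
    &\qquad=\frac{\nu\eta^2}\Gamma
    \left(\nu'\delta^2-2q\nu'\delta Z+q\eta'Z^2\right). \label{eq:e3}
  \end{align}
  Line \eqref{eq:e1} follows from \eqref{eq:add}, \eqref{eq:f} and
  $\Vert\g'\Vert^2\ge\delta^2\rho$.  For \eqref{eq:e2}, write
  $$t(1+\delta)-\gamma=\gamma\delta^2+2\delta(t-\gamma)+s'^2(\alpha-\gamma),$$
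  drop the last term, which is nonnegative, and use \eqref{eq:key} with
  $V=\nu\delta$.  The quadratic form in \eqref{eq:e3} is positive semidefinite
  because $q\nu'\le\eta'$.
\end{proof}

\section{Pseudocode for C+OG}
\label{sec:pseudocode}

Let $\Delta=1$ if $\ell=0$ and $\Delta=2$ if $\ell>0$.  The method keeps an
index $j$ and a certificate $(\tau_j,\lambda,\u)$; an OG step increases $j$ by
one.  It also keeps the number $N_{\rm ev}$ of evaluations made so far and the
evaluated point $\b$ with the least value of $f$.  It stops if an evaluation
returns a zero gradient.

The procedure $\Test(i)$ looks for a pair satisfying \eqref{eq:test} at level
$\tau_i$.  The point must be $\b$ or the last evaluated point.  The model must
be a convex combination of $\lambda$, the latest $\bar\lambda_k$, and the
models at $\x_0$, at $\b$ and at the last two evaluated points.  If there is
such a pair, then the test succeeds, the pair replaces the current
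certificate, and $j:=i$.  The left-hand side of \eqref{eq:test} is a concave
quadratic function of the at most six coefficients, so the test requires
$O(n)$ operations and no evaluations.  Searching over combinations of stored
models in this way follows \cite{FloreaNesterov,SPGM}.

A {\em cycle} is a fresh run of \eqref{eq:cg} with $t_k=1$, started at $\b$ in
place of $\x_0$.  It ends after $n+1$ evaluations, or earlier if
$\p_k^T\v_k\le0$.

\begin{tabbing}
  +++\=+++\=+++\=+++\=\kill
  \> $j:=0$; take an OG step (this evaluates $f$ at $\x_0$); \\
  \> for $k=0,\ldots,n$ \qquad (Phase I) \\
  \> \> Select $t_k$ by \eqref{eq:t0} if $\ell=0$ and by \eqref{eq:t1} if
        $\ell>0$; \\
  \> \> Evaluate at $\y_{k+1}$ and compute $\v_k$; \\
  \> \> if $\Test(k+3-\Delta)$ fails or $\p_k^T\v_k\le0$, leave the loop; \\
  \> \> Complete the CG step \eqref{eq:cg}; \\
  \> \> if $\rho_{k+1}>0$ and $\eps_k\le0$, leave the loop; \\
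  \> \> Compute $s_{k+1}$, $\gamma_{k+1}$ and $\bar\lambda_{k+1}$; \\
  \> end for \\
  \> $K:=1$; \\
  \> repeat \qquad (Phase II) \\
  \> \> if $\Test(N_{\rm ev}-\Delta+K(n+1))$ succeeds \\
  \> \> \> Run $K$ cycles; $K:=K+1$; \\
  \> \> else \\
  \> \> \> Take an OG step; \\
  \> end repeat
\end{tabbing}

The method may be interrupted at any time.  Its outputs are the points $\z$
and $\u^+$ of the current certificate and, for $\ell=0$, the point
$\hat\x=(\tau_j\u^++(\hat\tau_j-\tau_j)\z)/\hat\tau_j$, which is the final step
of OGM.  We state the main result for general $L$.

\begin{theorem}
  Let $f$ satisfy \eqref{eq:class} and have a minimizer.  Then C+OG uses $O(n)$
  storage and $O(n)$ operations per evaluation, and the following statements
  hold unless it has already stopped at a minimizer.
  \begin{enumerate}
  \item[(i)]
    If $f$ is quadratic, then after $k+1$ evaluations the method has computed
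    the $k$th LCG iterate $\x_k$, and the next evaluated point satisfies
    $f(\y_{k+1})\le f(\x_k)$.  In particular, if LCG terminates in $k$
    iterations, then C+OG stops within $k+2$ evaluations.
  \item[(ii)]
    If $\ell=0$, then for every $N\ge1$, the bound \eqref{eq:ogm} holds after
    $N+1$ evaluations.
  \item[(iii)]
    If $\ell>0$, then for every $N\ge1$, the bound \eqref{eq:item} holds after
    $N+2$ evaluations, and so does
    $$f(\u^+)-f^*\le LR^2\min\left((1-\sqrt q)^{2N-2},\frac4{(N+1)^2}\right).$$
  \end{enumerate}
  \label{thm:main}
\end{theorem}

\begin{proof}
  A combination of models is determined by one vector and one scalar, which
  gives the storage and operation counts.  If $f$ is quadratic, then by
  Lemma~\ref{lem:radau} and Theorems~\ref{thm:convex} and \ref{thm:strong},
  Phase I is not interrupted while $\rho_k>0$.  For some $k\le n$ we have
  $\rho_k=0$, and then $\y_{k+1}=\x_k$ is a minimizer.  Together with
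  \eqref{eq:dominate}, this proves (i).

  For general $f$, we claim that at all times
  \begin{equation}
    j\ge N_{\rm ev}-\Delta.
    \label{eq:schedule}
  \end{equation}
  Before each evaluation of Phase I we have $j\ge N_{\rm ev}+1-\Delta$, because
  of the initial OG step or the preceding test.  Thus \eqref{eq:schedule} holds
  after that evaluation even if the test fails.  In Phase II, an OG step
  increases both sides by one, and a successful test covers the at most
  $K(n+1)$ evaluations that follow it.  This proves the claim.  It now suffices
  to prove the bounds with $j$ in place of $N$.

  For (ii), add the point $\hat\x$ with weight $a=\hat\tau_j-\tau_j$; this is
  done only in the analysis.  Since $a^2=\hat\tau_j$, formula \eqref{eq:Supd0}
  gives $S'\ge\hat\tau_j\Vert\nabla f(\hat\x)\Vert^2/2$.  By
  \eqref{eq:potential}, $S'+\hat\tau_j(f^+(\hat\x)-f^*)\le R^2/2$, and
  \eqref{eq:ogm} follows.

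  For (iii), \eqref{eq:potential} gives $\Vert\z-\x^*\Vert\le R/D_j$, which is
  \eqref{eq:item}.  It remains to bound $f(\u^+)$.  Let $i$ be the index of the
  last successful test, or $0$ if there was none, and let $e_l$ denote
  $\Vert\u^+-\x^*\Vert$ at the indices $l=i,\ldots,j$ since then.  Setting
  $\x=\x^*$ in \eqref{eq:test} and using $Q(\u,\x^*)\ge0$ gives
  $qA_ie_i^2\le2R^2$.  By \eqref{eq:ogstep}, Lemma~\ref{lem:og} and the
  standard contraction $\Vert\y^+-\x^*\Vert\le(1-q)\Vert\y-\x^*\Vert$,
  $$qA_{l+1}e_{l+1}\le qA_le_l+2qB_{l+1}R=qA_le_l+2R(D_{l+1}-D_l).$$
  Summing, and using $D_j-D_i\le\sqrt{qA_j-qA_i}$,
  $$qA_je_j\le R\sqrt{2qA_i}+2R\sqrt{qA_j-qA_i}\le R\sqrt{6qA_j}.$$
  Thus $m\tau_je_j^2\le3R^2$, and by \eqref{eq:potential},
  \begin{equation}
    f(\u^+)-f^*\le Q(\u,\x^*)+me_j^2/2\le2R^2/\tau_j.
    \label{eq:fbound}
  \end{equation}
  (This also holds for $\ell=0$, where $m=0$.)  Finally, $B_1=2M$,
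  $B_{l+1}\ge M(B_l+1)$ and $B_{l+1}\ge B_l/(1-\sqrt q)$, so $2\tau_j$ is at
  least $(j+1)^2$ and at least $4(1-\sqrt q)^{2-2j}$.
\end{proof}

\section{Restarting CG and $n$-step quadratic convergence}
\label{sec:nstep}

In this section we assume that $\nabla^2f$ exists and is Lipschitz continuous
near $\x^*$ and that $H=\nabla^2f(\x^*)$ satisfies $H\succ\ell I$.  For
$\ell=0$, the last condition says only that $H$ is invertible.  We also assume
that the method never evaluates $f$ at $\x^*$, since otherwise it stops.
Constants may depend on $f$, $n$, $q$ and $\x_0$.

By convexity and these assumptions, a point with $f(\x)-f^*$ small is close to
$\x^*$, and $f(\x)-f^*$ is then within constant factors of
$\Vert\x-\x^*\Vert^2$.  By \eqref{eq:interp}, there is $c_0>0$ such that
\begin{equation}
  Q(\u,\y)\ge c_0\Vert\u^+-\y^+\Vert^2\quad\mbox{for $\u,\y$ near $\x^*$}.
  \label{eq:localQ}
\end{equation}
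By \eqref{eq:fbound} and Lemma~\ref{lem:og}, the point evaluated in an OG step
from a large level $\tau_j$ satisfies
\begin{equation}
  \Vert\y-\x^*\Vert\le\Vert\u^+-\x^*\Vert+2MR/B_{j+1}=O(\tau_j^{-1/2}).
  \label{eq:ogdist}
\end{equation}

We first show that a cycle squares the error.  As in
\cite{Cohen,McCormickRitter}, the proof compares it with LCG on the quadratic
approximation of $f$.

\begin{lemma}
  There is $C\ge1$ such that if $e=\Vert\b-\x^*\Vert$ is sufficiently small at
  the start of a cycle, then $\Vert\b-\x^*\Vert\le Ce^2$ at its end.
  \label{lem:cycle}
\end{lemma}

\begin{proof}
  It suffices to show that some evaluated point is within $O(e^2)$ of $\x^*$.
  Let $\bar\x_k,\bar\r_k,\bar\p_k$ be generated by LCG on
  $(\x-\x^*)^TH(\x-\x^*)/2$ from $\b$.  Then $\bar\x_k-\x^*=O(e)$.  Since
  $\bar\p_k^TH\bar\p_k\le\bar\r_k^TH\bar\r_k$, we have
  $\Vert\bar\r_k\Vert\le\Vert\bar\p_k\Vert\le\chi\Vert\bar\r_k\Vert$, where
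  $\chi^2$ is the condition number of $H$.

  Consider the map $\Phi:(\r_k,\p_k,\v_k)\mapsto(\alpha_k\p_k,\r_{k+1},\p_{k+1})$
  defined by \eqref{eq:cg}.  It is positively homogeneous of degree one and
  smooth on the open set $\{\r\ne\bz,\ \p^T\v>0\}$, which contains the compact
  set $\{\Vert\r\Vert=1,\ 1\le\Vert\p\Vert\le\chi,\ \v=H\p\}$.  Hence there is a
  constant $\epsilon>0$ such that, when $\bar\r_k\ne\bz$, the ball of radius
  $\epsilon\Vert\bar\r_k\Vert$ about $(\bar\r_k,\bar\p_k,H\bar\p_k)$ lies in
  the open set, and $\Phi$ is Lipschitz on it with a uniform constant.

  Suppose that $\x_k,\r_k,\p_k$ are within $O(e^2)$ of
  $\bar\x_k,\bar\r_k,\bar\p_k$.  This holds for $k=0$ because
  $\nabla f(\x)=H(\x-\x^*)+O(\Vert\x-\x^*\Vert^2)$, and the same expansion gives
  $\v_k=H\bar\p_k+O(e^2)$.  If $\bar\r_k\ne\bz$ and $(\r_k,\p_k,\v_k)$ lies in
  the ball, then the cycle continues and the supposition holds for $k+1$.
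  Otherwise $\bar\r_k=O(e^2)$.  Then $\bar\x_k-\x^*$ and $\bar\p_k$ are also
  $O(e^2)$, and so is $\y_{k+1}-\x^*$.  The second case occurs for some $k\le n$
  because LCG terminates.
\end{proof}

The next two lemmas show that the method can afford the cycles.

\begin{lemma}
  There is $c>0$ such that if $e=\Vert\b-\x^*\Vert$ is sufficiently small and
  $\tau_i\le c/e$, then $\Test(i)$ succeeds.
  \label{lem:bonus}
\end{lemma}

\begin{proof}
  Take $\u=\b$ and $\lambda=\theta\lambda_{\x_0}+(1-\theta)\lambda_{\b}$, where
  $\theta=4e(R+e)/\Vert\nabla f(\x_0)\Vert^2\le1$.  Dropping the terms with
  coefficient $m$ from the two models leaves an affine function
  $\tilde\lambda\le\lambda$ with $\nabla\tilde\lambda=O(e)$.  Since
  $f(\x_0)\ge f^+(\b)$, $\Vert\nabla f(\b)\Vert\le e$ and
  $\Vert\x_0-\b^+\Vert\le R+e$,
  $$\tilde\lambda(\x_0)-f^+(\b)\ge\theta\Vert\nabla f(\x_0)\Vert^2/2-e(R+e)
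  \ge eR.$$
  The left-hand side of \eqref{eq:test} is therefore at least
  $\tau_ieR-O(\tau_i^2e^2)$.
\end{proof}

\begin{lemma}
  The test in Phase II succeeds infinitely often.
  \label{lem:credit}
\end{lemma}

\begin{proof}
  Otherwise, from some time on the method takes only OG steps and $K$ is
  constant.  By \eqref{eq:schedule}, the index tested is at most $j+J$, where
  $J=K(n+1)$.  We reach a contradiction by showing that for large $j$ an
  admissible pair satisfies \eqref{eq:test} at level $\tau_{j+J}$.

  By \eqref{eq:ogdist}, the evaluated points tend to $\x^*$, so
  \eqref{eq:localQ} applies to them.  Consider the last two OG steps, and mark
  the quantities of the second with primes.  Then $\d'=\y^+-\y'^+$, and
  \eqref{eq:ogstep} and Lemma~\ref{lem:og} give
  \begin{equation}
    \g'+\theta\g=\d'-\theta\beta\d,\qquad\theta=B_{j-1}/B_j\in(0,1).
    \label{eq:cancel}
  \end{equation}
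  Let $\tilde\lambda=(\theta\lambda_{\y}+\lambda_{\y'})/(1+\theta)$.

  Suppose first that $\ell=0$.  By Lemma~\ref{lem:og}, $S$ is nondecreasing.
  For the current pair $(\lambda,\u)$, the left-hand side of \eqref{eq:test} at
  a level $\tau\ge\tau_j$ equals
  $$\frac\tau{\tau_j}\left(S-\frac{\tau-\tau_j}{2\tau_j}
  \Vert\z-\x_0\Vert^2\right).$$
  We have $\Vert\z-\x_0\Vert\le2R$ and $\tau_{j+J}/\tau_j\rightarrow1$.  So if
  $S$ ever becomes positive, this pair eventually passes.  If $S$ stays zero,
  then $Q(\u,\y)=0$ in every step.  By \eqref{eq:localQ}, eventually
  $\d=\d'=\bz$ and $f^+(\y)=f^+(\y')$.  By \eqref{eq:cancel}, $\tilde\lambda$ is
  then the constant $f^+(\y')$, and $(\tilde\lambda,\y')$ passes at every level.

  Suppose now that $\ell>0$, so that $\tau_{j+1}/\tau_j$ is bounded and bounded
  away from $1$.  Each step adds $aQ(\x^*,\y)$ to the last term on the left of
  \eqref{eq:potential}, and that term never exceeds $R^2/2$.  Hence
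  $Q(\x^*,\y)=o(1/\tau_j)$, and $\y^+-\x^*=o(\tau_j^{-1/2})$ by
  \eqref{eq:localQ}.  The same holds for $\y'$, and $\d,\d'=o(\tau_j^{-1/2})$.
  Since $\g'=O(\tau_j^{-1/2})$ by \eqref{eq:ogdist}, the inequality
  $\lambda_{\y'}(\x^*)\le f^*$ gives
  $f^+(\y')-f^*\le\g'^T(\y'^+-\x^*)=o(1/\tau_j)$.  Moreover,
  $\tilde\lambda(\x^*)=f^*-o(1/\tau_j)$, and
  $\nabla\tilde\lambda(\x^*)=o(\tau_j^{-1/2})$ by \eqref{eq:cancel}.  As the
  Hessian of $\tilde\lambda$ is $mI$, we obtain, uniformly in $\x$,
  $$\tilde\lambda(\x)-f^+(\y')\ge\frac m4\Vert\x-\x^*\Vert^2-o(1/\tau_j).$$
  For the pair $(\tilde\lambda,\y')$ and $\tau=\tau_{j+J}=O(\tau_j)$, the
  left-hand side of \eqref{eq:test} is thus at least
  $\tau R^2/(2\tau+4/m)-o(1)$, which tends to $R^2/2>0$.
\end{proof}

\begin{theorem}
  Suppose that $\nabla^2f$ is Lipschitz continuous near $\x^*$ and that
  $\nabla^2f(\x^*)\succ\ell I$.  Then either C+OG stops at $\x^*$, or from some
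  time on it runs only cycles, each of at most $n+1$ evaluations.  In the
  latter case, the values $\b_1,\b_2,\ldots$ of $\b$ after these cycles converge
  to $\x^*$, and for all large $i$,
  $$\Vert\b_{i+1}-\x^*\Vert\le C\Vert\b_i-\x^*\Vert^2.$$
  \label{thm:nstep}
\end{theorem}

\begin{proof}
  Suppose that there are infinitely many OG steps.  By Lemma~\ref{lem:credit},
  there are arbitrarily large $K$ for which a group of $K$ cycles begins
  immediately after an OG step.  Fix such a group, and let $N_0\ge K$ be the
  number of evaluations preceding it.  By \eqref{eq:schedule} and
  \eqref{eq:ogdist}, if $K$ is large, then
  $C\Vert\b-\x^*\Vert\le\tau_{N_0}^{-1/4}$ at its start.  By
  Lemma~\ref{lem:cycle}, after $P$ consecutive cycles,
  $$\Vert\b-\x^*\Vert\le\tau_{N_0}^{-2^P/4}.$$
  If a group ends at this point, then $P\ge K$, and the next group has at most
  $P+1$ cycles.  The next index tested is thus at most $N_0+(2P+1)(n+1)$.
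  Since $\tau_{j+1}\le9M^2\tau_j$ for $j\ge1$, its level is at most
  $(9M^2)^{(2P+1)(n+1)}\tau_{N_0}$.  As $\tau_{N_0}\ge2$, this is less than
  $c\,\tau_{N_0}^{2^P/4}$ for all $P\ge K$, provided that $K$ is large.  By
  Lemma~\ref{lem:bonus}, every later test succeeds, which is a contradiction.

  Hence only cycles are run from some time on.  The first point evaluated in a
  cycle is $\b^+$, so each cycle reduces $f(\b)$ by at least
  $\Vert\nabla f(\b)\Vert^2/2$.  The level sets of $f$ are compact, so
  $\b_i\rightarrow\x^*$, and Lemma~\ref{lem:cycle} applies.
\end{proof}

\section{The extra evaluation is necessary}
\label{sec:lower}

We now show that $N+1$ cannot be replaced by $N$ in
Theorem~\ref{thm:main}(ii), even for a method that knows $N$ and has unlimited
storage.  Only the case $k=1$ of Theorem~\ref{thm:main}(i) is needed.  On a
nearly linear quadratic, that property forces a very long step, and the
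function can be altered so that this step is wasted.

\begin{theorem}
  Let $\ell=0$, $N\ge3$ and $n\ge2N$.  Consider a deterministic method that
  evaluates $f$ at $\y_0=\x_0,\y_1,\ldots,\y_{N-1}$ and returns $\y_N$.  Suppose
  that $\min_{i\le2}f(\y_i)\le f(\x_1)$ for every $L$-smooth convex quadratic
  with a minimizer, where $\x_1$ is the first LCG iterate.  Then there is an
  $L$-smooth convex function for which $f(\y_N)-f^*>LR^2/(2\hat\tau_N)$.
  \label{thm:lower}
\end{theorem}

\begin{proof}
  Take $L=1$ and $\x_0=\bz$.  For a convex function $h$, the Moreau envelope
  $\y\mapsto\min_{\x}\{h(\x)+\Vert\x-\y\Vert^2/2\}$ is convex and $1$-smooth, and
  it has the same minimizers and minimum value as $h$.  Its gradient is
  $\y-\x$, where $\x$ is the minimizing, or proximal, point.  Every function
  presented to the method will be such an envelope, shifted by a constant so
  that it vanishes at $\bz$, and will have gradient $-\e_0$ there, where $\e_0$
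  is a fixed unit vector.  Thus $t=\e_0^T\y_1$ is fixed.

  We first find $P\in\{2,3\}$, a convex function $\pi\ge0$ on $\R$ with a zero
  $\bar\xi$, and a number $c_P>0$ with two properties.  The first is that
  $T_P:=\bar\xi^2/(2c_P)<\tau_P$.  The second is that, when the method is run
  with $h_{P-1}(\x)=\pi(\e_0^T\x)$, we have $h_{P-1}\ge c_P$ at the proximal
  points of $\y_0,\ldots,\y_{P-1}$.  Note that
  $\tau_{j+1}=\tau_j+1+\sqrt{1+2\tau_j}$, so $\tau_2>5$ and $\tau_3>9$.

  If $t\ge3$, take $P=2$, $\bar\xi=3/2$, $c_2=1/2$ and
  $\pi(\xi)=\max(\bar\xi-\xi,\,3(\xi-\bar\xi)/4)$.  The proximal points have
  $\e_0$-coordinates $1$ and $t-3/4$, where $\pi\ge1/2$, and $T_2=9/4$.

  If $t<3$, let $\pi_0(\xi)=8-\xi+((\xi-1)^2-49)/200$.  The envelope of
  $\pi_0(\e_0^T\x)$ is a quadratic that LCG minimizes in one step, and its
  minimizers are the points with $\e_0^T\x=101$.  On this quadratic, the
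  hypothesis forces $\e_0^T\y_2=101$.  Take $P=3$, $\bar\xi=8$,
  $c_3=\pi_0(4)=19/5$ and $\pi(\xi)=\max(\pi_0(\xi),\,\xi-8)$.  The proximal
  points of $\y_0$ and $\y_1$ have coordinates $1$ and $1+100t/101<4$ for both
  $\pi_0$ and $\pi$, so the method chooses the same $\y_2$, whose proximal point
  has coordinate $100$.  At all three points $\pi\ge c_3$, and $T_3=160/19<9$.

  The remaining evaluations are handled by a chain of the kind used in
  \cite{Drori17,DroriTaylor22}.  For $P\le i<N$, let
  $$b_i=1+\sqrt{1+2T_i},\qquad T_{i+1}=T_i+b_i,\qquad c_{i+1}=c_i(1-1/b_i).$$
  Then $T_N<\tau_N$.  Let $b_N=(1+\sqrt{1+4T_N})/2$, so that
  $b_N^2=T_N+b_N<\hat\tau_N$.  For $i=P,\ldots,N$, once $\y_i$ is known, choose
  a unit vector $\e_i$ orthogonal to $\y_1,\ldots,\y_i$ and to the unit vectors
  already chosen.  Put $\sigma_i=\sqrt{c_i/b_i}$ and
  $$h_i(\x)=\max\left(h_{i-1}(\x),\,c_i-\sigma_i\e_i^T\x\right),$$
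  and for $i<N$ answer the evaluation at $\y_i$ using $h_i$.

  All the answers agree with those for $h_N$.  Indeed, let $P\le i<N$, and let
  $\x$ be the proximal point of $\y_i$ for $h_i$.  Since $\y_i-\x$ is a
  subgradient of $h_i$, we have $\e_i^T\x\le\sigma_i$ and $\e_l^T\x=0$ for
  $l>i$.  Hence $h_i(\x)\ge c_i-\sigma_i^2=c_{i+1}$, and so $h_N(\x)=h_i(\x)$.
  As $h_N\ge h_i$, the point $\x$ is also proximal for $h_N$.  For $i<P$, the
  same argument applies with $h_{P-1}$, by the second property above.

  The function $h_N\ge0$ vanishes at
  $\x^*=\bar\xi\e_0+\sum_{i=P}^N(c_i/\sigma_i)\e_i$.  For $i<N$ we have
  $2T_i=b_i^2-2b_i$ and $2T_{i+1}=b_i^2$, so by induction
  $\bar\xi^2+\sum_{P\le l<i}b_lc_l=2T_ic_i$ for $P\le i\le N$.  Therefore
  $R^2=(2T_N+b_N)c_N=b_N(2b_N-1)c_N$.  Since $\e_N^T\y_N=0$, the envelope of the
  last affine piece gives
  $$f(\y_N)-f^*\ge c_N-\frac{\sigma_N^2}2=\frac{R^2}{2b_N^2}
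  >\frac{R^2}{2\hat\tau_N},$$
  which proves the theorem.
\end{proof}

\section{Conclusions}
\label{sec:conc}

For smooth convex functions, keeping pace with LCG on quadratics costs exactly
one evaluation in the worst case, and $n$-step quadratic convergence can be
added at no further cost.  For strongly convex functions, with the error
measured by the distance to the minimizer, the cost is at most two evaluations.

We have not determined the exact cost when $\ell>0$.  We expect it to be one,
but Theorem~\ref{thm:strong} certifies one level less than this would require,
and our lower bound covers only $\ell=0$.  For $\ell>0$, our bound on $f-f^*$
has the optimal linear rate, but we do not claim the exact constant of
\cite{Drori26}.

Unlike C+AG, the method has no provision for estimating $L$, and it has not
been tested computationally.  The rule for restarting CG was chosen to preserve
the worst-case bounds and is likely to be conservative when $n$ is large.  It
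would be useful to find a restart whose steps, like those of Phase I, pay for
themselves once the function is nearly quadratic.

\begin{thebibliography}{99}

\bibitem{Cohen}
A.~I. Cohen.
Rate of convergence of several conjugate gradient algorithms.
{\em SIAM J. Numer. Anal.}, 9:248--259, 1972.

\bibitem{Drori17}
Y.~Drori.
The exact information-based complexity of smooth convex minimization.
{\em J. Complexity}, 39:1--16, 2017.

\bibitem{Drori26}
Y.~Drori.
Exact oracle complexity for function-value suboptimality under weighted initial
conditions.
arXiv:2609.33360, 2026.

\bibitem{DroriTaylor20}
Y.~Drori and A.~B. Taylor.
Efficient first-order methods for convex minimization: a constructive approach.
{\em Math. Program.}, 184:183--220, 2020.

\bibitem{DroriTaylor22}
Y.~Drori and A.~B. Taylor.
On the oracle complexity of smooth strongly convex minimization.
{\em J. Complexity}, 68:101590, 2022.

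\bibitem{DroriTeboulle}
Y.~Drori and M.~Teboulle.
Performance of first-order methods for smooth convex minimization: a novel
approach.
{\em Math. Program.}, 145:451--482, 2014.

\bibitem{FloreaNesterov}
M.~I. Florea and Yu.~Nesterov.
An optimal lower bound for smooth convex functions.
arXiv:2404.18889, 2024.

\bibitem{SPGM}
B.~Grimmer, K.~Shu, and A.~L. Wang.
Beyond minimax optimality: a subgame perfect gradient method.
arXiv:2412.06731, 2024.

\bibitem{HestenesStiefel}
M.~R. Hestenes and E.~Stiefel.
Methods of conjugate gradients for solving linear systems.
{\em J. Res. Nat. Bur. Standards}, 49:409--436, 1952.

\bibitem{KV}
S.~Karimi and S.~A. Vavasis.
Nonlinear conjugate gradient for smooth convex functions.
{\em Math. Program. Comput.}, 2024.  arXiv:2111.11613.

\bibitem{KimFessler}
D.~Kim and J.~A. Fessler.
Optimized first-order methods for smooth convex minimization.
{\em Math. Program.}, 159:81--107, 2016.

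\bibitem{Kuruzov}
I.~Kuruzov, I.~Dorofeev, and A.~Gasnikov.
Forgetting matters: when subspace optimization accelerates without the strong
convexity parameter.
arXiv:2611.00727, 2026.

\bibitem{McCormickRitter}
G.~P. McCormick and K.~Ritter.
Alternative proofs of the convergence properties of the conjugate-gradient
method.
{\em J. Optim. Theory Appl.}, 13:497--518, 1974.

\bibitem{MeurantTichy}
G.~Meurant and P.~Tich\'y.
On computing quadrature-based bounds for the $A$-norm of the error in conjugate
gradients.
{\em Numer. Algorithms}, 62:163--191, 2013.

\bibitem{Nesterov}
Yu.~Nesterov.
{\em Introductory Lectures on Convex Optimization}.
Kluwer, 2004.

\bibitem{NocedalWright}
J.~Nocedal and S.~J. Wright.
{\em Numerical Optimization}.
Springer, second edition, 2006.

\bibitem{TaylorDrori}
A.~B. Taylor and Y.~Drori.
An optimal gradient method for smooth strongly convex minimization.
{\em Math. Program.}, 199:557--594, 2023.

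\bibitem{THG}
A.~B. Taylor, J.~M. Hendrickx, and F.~Glineur.
Smooth strongly convex interpolation and exact worst-case performance of
first-order methods.
{\em Math. Program.}, 161:307--345, 2017.

\end{thebibliography}

\end{document}
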